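\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\A}{\mathscr A}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}_4(\mathbb C)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Sharp dependence on the damping and the force for the attractor dimension of the 2D Euler--Bardina equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the damped and driven 2D Euler--Bardina equations on a torus of side $L$, with damping $\gamma$ and force $g$. We show that for all sufficiently small $\alpha$ the largest dimension of the global attractor over the forces with $\|\curl g\|_{L^2}\le F$ equals, up to absolute factors,
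$\alpha^{-1}\min(F^2\gamma^{-4},LF\gamma^{-2})$.
For each fixed force the dimension is $o(\alpha^{-1})$, and this cannot be improved.

\smallskip\noindent\textbf{Keywords.} Damped Euler--Bardina equations, attractors, fractal dimension, instability index, shear flows
\end{abstract}

\section{Introduction}

The dimension of the global attractor is a standard measure of the number of degrees of freedom of a dissipative flow \cite{BV,T}. For the Navier--Stokes system on the 2D torus its maximal order is known up to a logarithm \cite{CFT,Liu}. With Ekman damping the order is known exactly in the limit of small viscosity \cite{IMT}.

We study an inviscid counterpart, the damped Euler--Bardina system
\begin{equation}\label{EB}
\partial_tu+(\bar u,\nabla)\bar u+\gamma u+\nabla p=g,\qquad \divv u=0,\qquad u=(1-\alpha\Delta)\bar u,
\end{equation}
on $\mathbb T^2=\R^2/L\mathbb Z^2$. Here $\alpha,\gamma>0$ and $g\in H^1$. All velocity fields and forces have zero mean and are divergence free, and $\|\cdot\|$ is the $L^2$-norm. The problem has two dimensionless parameters,
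$$
\ell=\frac{L}{\sqrt\alpha},\qquad G=\frac{\|\curl g\|}{L\gamma^2}.
$$

Ilyin and Zelik \cite{IZ} proved that \eqref{EB} has a global attractor $\A=\A_\alpha$ in $H^{-1}$ and that
\begin{equation}\label{old}
\dim_F\A\le\frac1{8\pi}\frac{\|\curl g\|^2}{\alpha\gamma^4}=\frac{\ell^2G^2}{8\pi}.
\end{equation}
They also found Kolmogorov forces for which the dimension is at least $6.46\cdot10^{-7}\ell^2G^2$ as $\alpha\to0^+$. These results were extended to other domains and to three dimensions by Ilyin, Kostianko and Zelik \cite{IKZ}, see also \cite{IKZ2}. As far as we know, \eqref{old} has remained the best bound in terms of $\|\curl g\|$.

The forces used in \cite{IZ} change with $\alpha$, and for them $G$ equals one particular absolute constant. This leaves two questions. What is the true dependence on $G$, that is, on the damping and on the size of the force? And what happens as $\alpha\to0^+$ when the force is fixed?

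Let $D(\ell,G)$ be the supremum of $\dim_F\A$ over all $g$ with $\|\curl g\|\le GL\gamma^2$. Rescaling $x$ and $t$ shows that it depends only on $\ell$ and $G$. Our main result is the two-sided estimate
\begin{equation}\label{main}
c\,\ell^2\min(G^2,G)\ \le\ D(\ell,G)\ \le\ \frac{\ell^2}{8\pi}\min(G^2,4G).
\end{equation}
The upper bound holds for all $\ell$ and $G$. The lower bound holds for
\begin{equation}\label{range}
\ell\ge C\max(G^{-1},G^5).
\end{equation}
Here and below $c$ and $C$ are positive constants, absolute unless the context says otherwise. Thus \eqref{main} gives the exact order of the dimension as $\alpha\to0^+$ for every $\gamma$, $L$ and every size of the force. In particular, for weak damping the correct power is $\gamma^{-2}$ rather than $\gamma^{-4}$.

The condition $\ell\ge C/G$ cannot be dropped, since by \eqref{old} the attractor is a point when $\ell G$ is small. We do not know whether the condition $\ell\ge CG^5$ can be dropped. We only show that without it the upper bound is still the best that the volume contraction method can give.

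The answer to the second question is that
\begin{equation}\label{fixed}
\lim_{\alpha\to0^+}\alpha\dim_F\A_\alpha=0\quad\text{for every fixed }g\in H^1,
\end{equation}
and that no rate of convergence in \eqref{fixed} holds for all $g$. So the order $\alpha^{-1}$ is never attained by a single force, but a single force can come arbitrarily close to it along a sequence $\alpha\to0^+$.

The paper is arranged as follows. Section~2 contains estimates on the attractor. In Section~3 we prove the upper bound in \eqref{main}, and \eqref{fixed}. We compute traces in the enstrophy norm, as is done for the Navier--Stokes system in \cite{CFT}. In this norm the symmetric part of the linearized convective term turns out to be of trace class.

Section~4 is devoted to the lower bounds. For bounded $G$ we use well-separated copies of Vishik's unstable vortex \cite{V,ABC}. This idea is due to Kostianko, Ilyin, Stone and Zelik \cite{KISZ}, who applied it to the Navier--Stokes system.

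Large $G$ requires a different construction, since Kolmogorov forces with the amplitudes of \cite[\S4]{IZ} and larger wave numbers give only the order $\ell^2G^{1/2}$. We build a shear flow made of two layers. The first amplifies waves that cross it in one direction. The second is a fast uniform stream, in which the waves are short and slow. The amplification is then shared among $\ell^2G$ eigenvalues, each with real part of order $\gamma$. The mechanism resembles that of the Hatano--Nelson model \cite{HN}, and counting eigenvalues through a logarithmic potential is familiar from its analysis by Goldsheid and Khoruzhenko \cite{GK}. The facts about transfer matrices that we need are proved in the Appendix.

\section{Global attractor}

Let $\Pi$ be the Leray projection. We write $\omega=\curl u$ and $f=\curl g$, and a bar always denotes the action of $(1-\alpha\Delta)^{-1}$. The vorticity satisfies
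\begin{equation}\label{vort}
\partial_t\omega+\bar u\cdot\nabla\bar\omega+\gamma\omega=f.
\end{equation}
We use the scalar product $(\zeta,\zeta')_\alpha=(\zeta,\bar\zeta')$, for which
$\|\omega\|_\alpha^2=\|\bar\omega\|^2+\alpha\|\nabla\bar\omega\|^2$. For fixed $\alpha$ the norm $\|\omega\|_\alpha$ is equivalent to $\|u\|$. By \cite[\S2]{IZ}, $\A$ is the union of all complete trajectories that are bounded in $H^{-1}$.

\begin{prop}\label{P:apriori}
The attractor is compact in $L^2$. Every trajectory on it satisfies
\begin{equation}\label{enst}
\frac12\frac d{dt}\|\omega\|_\alpha^2+\gamma\|\omega\|^2_\alpha=(f,\bar\omega),\qquad \|\omega\|_\alpha\le\frac{\|f\|}\gamma,
\end{equation}
\begin{equation}\label{aver}
\frac1T\int_0^T\alpha\|\nabla\bar\omega\|^2dt\le\frac{\|f\|^2}{4\gamma^2}\Bigl(1+\frac2{\gamma T}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
On the attractor
$$
u(t)=\int_{-\infty}^te^{-\gamma(t-\tau)}\bigl(g-\Pi(\bar u,\nabla)\bar u\bigr)\,d\tau.
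$$
The map $u\mapsto(\bar u,\nabla)\bar u$ takes bounded sets of $H^{-1}$, $H^{-1/2}$, $L^2$ to bounded sets of $H^{-1/2}$, $L^2$, $H^1$, respectively. Hence $\A$ is bounded in $H^1$ and compact in $L^2$. Multiplying \eqref{vort} by $\bar\omega$ gives the identity in \eqref{enst}, and the bound follows from Gronwall's lemma. For \eqref{aver} we integrate this identity and use $(f,\bar\omega)\le\gamma\|\bar\omega\|^2+\|f\|^2/(4\gamma)$.
\end{proof}

The next statement is proved by the energy method, as in the vanishing viscosity limit of \cite{CIZ}.

\begin{prop}\label{P:vanish}
For fixed $L,\gamma,g$ we have $\sup_{u\in\A_\alpha}\alpha\|\nabla\bar\omega\|^2\to0$ as $\alpha\to0^+$.
\end{prop}

\begin{proof}
Let $\alpha_n\to0$ and let $u_n$ be complete trajectories on $\A_{\alpha_n}$. By \eqref{vort} and \eqref{enst}, $\bar\omega_n$ is bounded in $L^\infty(\R;L^2)$ and $\partial_t\bar\omega_n$ is bounded in $L^\infty(\R;H^{-2})$. Along a subsequence, $\bar\omega_n(t)\rightharpoonup\omega(t)$ in $L^2$ for each $t$, and $\bar u_n\to u$ in $C_{\rm loc}(\R;L^2)$. The limit solves
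$$
\partial_t\omega+\divv(u\omega)+\gamma\omega=f,\qquad u\in L^\infty(\R;H^1),\quad\omega\in L^\infty(\R;L^2).
$$
By the DiPerna--Lions theory \cite{DL}, such a solution belongs to $C(\R;L^2)$ and satisfies $\frac12\frac d{dt}\|\omega\|^2+\gamma\|\omega\|^2=(f,\omega)$. Therefore
$$
\|\bar\omega_n(0)\|^2+\alpha_n\|\nabla\bar\omega_n(0)\|^2=2\int_{-\infty}^0e^{2\gamma t}(f,\bar\omega_n)\,dt\ \longrightarrow\ 2\int_{-\infty}^0e^{2\gamma t}(f,\omega)\,dt=\|\omega(0)\|^2.
$$
Since $\|\omega(0)\|\le\liminf\|\bar\omega_n(0)\|$, we get $\alpha_n\|\nabla\bar\omega_n(0)\|^2\to0$.
\end{proof}

\section{Dimension estimate}

\begin{thm}\label{T:upper}
For all $\alpha,\gamma,L>0$ and $g\in H^1$,
\begin{equation}\label{new}
\dim_F\A\le\frac1{2\pi}\frac{L\|\curl g\|}{\alpha\gamma^2}=\frac{\ell^2G}{2\pi}.
\end{equation}
Moreover, \eqref{fixed} holds for fixed $L$, $\gamma$ and $g$.
\end{thm}

Together with \eqref{old} this gives the upper bound in \eqref{main}.

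\begin{proof}
System \eqref{EB} is an ODE in $L^2$ with a bounded quadratic nonlinearity, so its semigroup is smooth there. It is enough to bound the dimension in $L^2$, which is not smaller than that in $H^{-1}$. The linearization of \eqref{vort} is
$$
\partial_t\zeta=-\gamma\zeta-\bar u\cdot\nabla\bar\zeta-\bar\theta\cdot\nabla\bar\omega,\qquad\bar\theta=\nabla^\perp\Delta^{-1}\bar\zeta.
$$
The second term on the right is antisymmetric with respect to $(\cdot,\cdot)_\alpha$. Let $S$ be the symmetric part of the operator $\zeta\mapsto-\bar\theta\cdot\nabla\bar\omega$. We claim that for every orthogonal projection $P$ of finite rank
\begin{equation}\label{trace}
\Tr PS\le\frac{L}{\pi\sqrt\alpha}\|\nabla\bar\omega\|.
\end{equation}

Set $m_k=(1+\alpha|k|^2)^{-1}$. The functions $e_k=L^{-1}m_k^{-1/2}e^{ik\cdot x}$, $0\ne k\in\frac{2\pi}L\mathbb Z^2$, form an orthonormal basis for $(\cdot,\cdot)_\alpha$. Write $\bar\omega=L^{-1}\sum w_qe^{iq\cdot x}$. Then
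$$
(-\nabla^\perp\Delta^{-1}\bar e_k\cdot\nabla\bar\omega,e_p)_\alpha=-\frac{\sqrt{m_km_p}}{L}\,\frac{k^\perp\cdot(p-k)}{|k|^2}\,w_{p-k},
$$
and symmetrization gives
$$
(Se_k,e_p)_\alpha=\frac{\sqrt{m_km_p}}{2L}\;k^\perp\cdot(p-k)\Bigl(\frac1{|p|^2}-\frac1{|k|^2}\Bigr)w_{p-k}.
$$
These entries vanish for $|p|=|k|$. Hence $S=S_++S_+^*$, where $S_+$ keeps the entries with $|p|>|k|$. Such an entry is at most $m_k(2L|k|)^{-1}|p-k|\,|w_{p-k}|$ in modulus. The trace norm does not exceed the sum of the norms of the columns, so
$$
\|S_+\|_{\mathfrak S_1}\le\frac{\|\nabla\bar\omega\|}{2L}\sum_k\frac1{|k|(1+\alpha|k|^2)}.
$$
There are at most $8\rho^2$ nonzero points of $\mathbb Z^2$ in the disc of radius $\rho$. Thus at most $2L^2r^2/\pi^2$ vectors $k$ satisfy $|k|\le r$. The summand decreases with $|k|$, and the sum is therefore at most
$$
\frac{4L^2}{\pi^2}\int_0^\infty\frac{dr}{1+\alpha r^2}=\frac{2L^2}{\pi\sqrt\alpha}.
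$$
Finally $\Tr S=0$, whence $\Tr PS=\Tr(P-\frac12)S\le\frac12\|S\|_{\mathfrak S_1}\le\|S_+\|_{\mathfrak S_1}$. This proves \eqref{trace}.

Let $q(n)$ be the upper limit as $T\to\infty$ of the largest time average over $[0,T]$ of an $n$-dimensional trace of the linearized operator on $\A$. By \eqref{trace},
$$
q(n)\le b-\gamma n,\qquad b=\frac{L}{\pi\sqrt\alpha}\limsup_{T\to\infty}\ \sup_{u(0)\in\A}\frac1T\int_0^T\|\nabla\bar\omega\|\,dt.
$$
For a compact strictly invariant set of a smooth semigroup, such a bound implies $\dim_F\A\le b/\gamma$, see \cite{ChI}. By \eqref{aver} we have $b\le L\|f\|/(2\pi\alpha\gamma)$, which is \eqref{new}. By Proposition~\ref{P:vanish} we have $b=o(\alpha^{-1})$, which is \eqref{fixed}.
\end{proof}

\section{A sharp lower bound}

Let $v$ be a smooth stationary solution of the Euler equations, $\Pi(v,\nabla)v=0$. Then $\bar u=v$ is an equilibrium of \eqref{EB} with the force
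\begin{equation}\label{force}
g=\gamma(1-\alpha\Delta)v.
\end{equation}
In the variable $\bar u\in H^1$ the linearization at this equilibrium is $\cL_v-\gamma$, where
$$
\cL_v\theta=-(1-\alpha\Delta)^{-1}\Pi\divv(v\otimes\theta+\theta\otimes v)
$$
is a compact operator. Eigenvalues will always be counted with algebraic multiplicity. The unstable manifold of an equilibrium lies in the attractor \cite{BV}. Hence both the Hausdorff and the fractal dimension satisfy
\begin{equation}\label{index}
\dim\A\ge\#\{\text{eigenvalues of $\cL_v$ with }\Re\lambda>\gamma\}.
\end{equation}
Until Theorem~\ref{T:norate} we rescale so that $\alpha=1$ and $L=\ell$.

\medskip\noindent\textbf{Multi-vortices.}
A \emph{vortex} is a smooth field $\Omega(|x-x_0|)(x-x_0)^\perp$ supported in a disc. A sum of vortices with disjoint discs is a stationary Euler flow with zero mean.

For $m\ge2$ let $L^2_m$ consist of the functions in $L^2(\R^2)$ that are invariant under rotation by $2\pi/m$. For $\zeta\in L^2_m$ let $\mathrm{BS}\,\zeta$ be the unique divergence free field with the same symmetry, square integrable gradient and vorticity $\zeta$. We use the following result of Vishik \cite{V}, in the form given in \cite[Theorem 2.1 and Proposition 2.2]{ABC}. There are $m\ge2$ and a vortex $v$ centred at $0$ such that the operator
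$$
-v\cdot\nabla-\mathcal K,\qquad\mathcal K\zeta=\mathrm{BS}\,\zeta\cdot\nabla\curl v,
$$
has an eigenvalue $\lambda_0$ in $L^2_m$ with $\Re\lambda_0>0$. The operator $\mathcal K$ is compact in $L_m^2$.

\begin{thm}\label{T:multi}
There are a vortex $v$, numbers $\sigma,d>0$ and a closed disc $\mathcal D\subset\{\Re\lambda>2\sigma\}$ with the following property. Let $\ell\ge d$, let $x_1,\dots,x_N\in\mathbb T^2$ be at mutual distances at least $d$, and let $V=\sum_jv(\cdot-x_j)$. Then the discs of these vortices are disjoint, $\cL_V$ has at least $N$ eigenvalues in $\mathcal D$, and $\|(\lambda-\cL_V)^{-1}\|_{H^1\to H^1}\le C$ on $\partial\mathcal D$.
\end{thm}

\begin{proof}
We first show that Vishik's instability survives the regularization. For $a\ge0$ and $\Re\lambda>0$ define in $L^2_m$
$$
R_a(\lambda)=\bigl(\lambda(1-a\Delta)+v\cdot\nabla\bigr)^{-1}.
$$
Since $v\cdot\nabla$ is skew-adjoint, $\|R_a(\lambda)\|\le1/\Re\lambda$. The functions $h=(\lambda+v\cdot\nabla)\zeta$ with $\zeta\in C_c^\infty\cap L^2_m$ are dense, and for them $R_ah-R_0h=a\lambda R_a\Delta\zeta$. Thus $R_a\to R_0$ strongly as $a\to0$, and the same argument applies to the adjoints. As $\mathcal K$ is compact, $\mathcal KR_a\to\mathcal KR_0$ in norm, locally uniformly in $\lambda$.

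The operator $I+\mathcal KR_0(\lambda)$ is invertible for large $\lambda$ and is not invertible at $\lambda_0$. By the analytic Fredholm theorem it is invertible on a small circle around $\lambda_0$. If $I+\mathcal KR_a$ were invertible inside this circle for a sequence $a\to0$, the inverses at $\lambda_0$ would be bounded by the maximum principle. Then $I+\mathcal KR_0(\lambda_0)$ would be invertible, which is false. So for some $a>0$ and $\Re\lambda_1>0$ there is a nonzero $\zeta\in H^2\cap L^2_m$ with
\begin{equation}\label{planar}
\lambda_1(1-a\Delta)\zeta+v\cdot\nabla\zeta+\mathcal K\zeta=0.
\end{equation}
After a dilation of $v$ we may take $a=1$. Let $v$ be supported in a disc $B$ of radius $r$ centred at $0$.

Put $\mathcal V\theta=v\otimes\theta+\theta\otimes v$ and $\mathcal M=-(1-\Delta)^{-1}\Pi\divv$. The operator $\mathcal T=\mathcal{VM}$ is compact in the space of square integrable tensors supported in $B$. Let $\theta=\mathrm{BS}\,\zeta$. Equation \eqref{planar} says that $\curl\mathcal{MV}\theta=\lambda_1\zeta$, so $\mathcal{MV}\theta=\lambda_1\theta$. Hence $\lambda_1$ is an eigenvalue of $\mathcal T$, with eigenvector $\mathcal V\theta$. Choose a small disc $\mathcal D$ around $\lambda_1$ whose boundary misses the spectrum of $\mathcal T$, and choose $\sigma$ accordingly.

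On the torus we have in the same way $\cL_V=\mathcal M\mathcal V_N$, where $\mathcal V_N\theta=V\otimes\theta+\theta\otimes V$. Its nonzero eigenvalues and their multiplicities are those of $\mathcal T_N=\mathcal V_N\mathcal M$, acting on tensors supported in $\bigcup_j(x_j+B)$.

The symbol of $\mathcal M$ is continuous on $\R^2$ and tends to zero at infinity. Given $\eta>0$, approximate it uniformly within $\eta$ by the symbol of a convolution whose kernel is supported in a disc of some radius $\rho$. Let $d>2r+\rho$. If $\mathcal M$ is replaced by this convolution, then $\mathcal T_N$ becomes exactly the direct sum of $N$ copies of the modified $\mathcal T$. Hence
$$
\|\mathcal T_N-\mathcal T\oplus\dots\oplus\mathcal T\|\le C\eta
$$
uniformly in $N$ and $\ell$. The resolvent of the direct sum is bounded on $\partial\mathcal D$ independently of $N$. For small $\eta$ the same is therefore true of $\mathcal T_N$, and the Riesz projection of $\mathcal T_N$ has rank at least $N$. The resolvent bound for $\cL_V$ follows from
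$(\lambda-\cL_V)^{-1}=\lambda^{-1}\bigl(I+\mathcal M(\lambda-\mathcal T_N)^{-1}\mathcal V_N\bigr)$.
\end{proof}

\noindent\textbf{Shear flows.}
Let $v=(U(y),0)$, where $y=x_2$. For $0\ne k\in\frac{2\pi}\ell\mathbb Z$ the fields $\nabla^\perp(e^{ikx_1}\varphi(y))$ form an invariant subspace of $\cL_v$. With $\Delta_k=\partial_y^2-k^2$, the problem for a nonzero eigenvalue $\lambda$ in this subspace is
\begin{equation}\label{ray}
(1-\Delta_k)\Delta_k\varphi=z\,(U\Delta_k\varphi-U''\varphi),\qquad\lambda=-ik/z.
\end{equation}
Set $V=zU$ and $Q=V-1-k^2$. Then \eqref{ray} reads $\varphi''''+(Q-k^2)\varphi''-k^2Q\varphi-Q''\varphi=0$. In the variables
$$
\Psi_1=\varphi,\quad\Psi_2=\varphi',\quad\Psi_3=\varphi''-Q\varphi,\quad\Psi_4=\Psi_3'+2(Q-k^2)\varphi'
$$
this equation becomes a system that contains no derivatives of $V$:
\begin{equation}\label{sys}
\Psi'=A_k(V)\Psi,\qquad
A_k(V)=\begin{pmatrix}0&1&0&0\\ Q&0&1&0\\ 0&2(k^2-Q)&0&1\\ 0&0&-k^2&0\end{pmatrix}.
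\end{equation}
The matrix $A_k(V)$ has zero trace, and its eigenvalues are $\pm k$ and $\pm\sqrt{1+k^2-V}$. For $V\in L^1(0,1)$ let $M_k[V]\in\SL$ be the transfer matrix of \eqref{sys} from $y=0$ to $y=1$. It depends analytically on $k$ and $V$.

Let $M(z)$ be the transfer matrix over the whole period $[0,\ell]$, and put
$$
\Phi(z)=\det(I-M(z)).
$$
This is the characteristic determinant of the periodic problem \eqref{ray}. It is entire and $\Phi(0)\ne0$. Its zeros of order $j$ correspond to eigenvalues $-ik/z$ of algebraic multiplicity $j$, see \cite[Ch.~I, \S2]{N}.

\begin{thm}\label{T:shear}
There are absolute constants $c_0,C_0>0$ such that for $K\ge C_0$ and $\ell\ge C_0K^5$ there exists a smooth $\ell$-periodic function $U$ with zero mean and
\begin{equation}\label{cost}
\int_0^\ell(|U'|^2+|U'''|^2)\,dy\le C_0\ell,
\end{equation}
for which $\cL_{(U,0)}$ has at least $c_0K\ell^2$ eigenvalues with $\Re\lambda>c_0/K$.
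\end{thm}

\begin{proof}
We take $W_*$, $a$, $\chi$ from Lemma~\ref{L:amp} and the family $W_t$ from Lemma~\ref{L:avg}. Let $\eps>0$ be a small absolute constant, to be fixed at the end. The constants $C$ and those in $O(\cdot)$ do not depend on $\eps$. Assume that $K\ge\eps^{-1}$ and $\ell\ge\eps^{-3}K^5$, and put
$$
n=\lfloor\ell/2\rfloor,\qquad w=\eps^2\ell/K^2,\qquad n'=\ell-n-2-3w.
$$
Then $1\le w\le\eps\ell$ and $n'=n+O(\eps\ell)$.

\emph{Step 1. The profile.} For $t,t'\in[0,1]$ we define $U$ on $[0,\ell]$ by placing the following pieces one after another:
\begin{enumerate}\itemsep0pt
\item $W_{t'}$, on an interval of length $1$;
\item $n$ copies of $W_*$, each on an interval of length $1$;
\item $W_t$, on an interval of length $1$;
\item a smooth transition from $0$ to $K^2$, of length $w$;
\item the constant $K^2$, on an interval of length $n'$;
\item a smooth transition from $K^2$ to $0$, of length $w$;
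\item a smooth bump of length $w$, whose height is chosen so that $\int_0^\ell U\,dy=0$.
\end{enumerate}
Pieces 4, 6 and 7 are multiples of fixed functions dilated by $w$, which are constant near the endpoints. Since $W_t$ has zero mean, pieces 4--7 do not depend on $t,t'$. The height of the bump is $O(K^2\ell/w)=O(R^2)$, where $R=K^2/\eps$. Hence the integral in \eqref{cost} is at most
$$
C\ell+CR^4/w=C\ell+CK^{10}/(\eps^6\ell)\le C\ell.
$$

\emph{Step 2. The transfer matrices.} We work in the window
\begin{equation}\label{window}
|k-1|\le\eps,\qquad z=\xi-is/K,\qquad|\xi-1|\le\eps,\qquad0\le s\le1.
\end{equation}
Let $X=M_k[zW_*]^n$ and $P_t=M_k[zW_t]$, and let $Y$ be the transfer matrix across pieces 4--7. Then $M(z)=YP_tXP_{t'}$, so that
$$
\Phi(z)=\det(I-P_tXP_{t'}Y).
$$
We estimate the norms of the exterior powers $\Lambda^jX$ and $\Lambda^jY$. The eigenvalues of $M_1[W_*]$ are simple. So $M_k[zW_*]$ is diagonalizable with bounded condition number, and its eigenvalues differ from those of $M_1[W_*]$ by $O(\eps)$. By Lemma~\ref{L:amp},
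\begin{equation}\label{X}
\log\|\Lambda^jX\|=n\bigl(a-(j-1)\chi\bigr)+O(\eps\ell),\qquad j=1,2,3.
\end{equation}

On pieces 4, 6 and 7 we have $|Q|\le CR^2$. In the variables $R^{-j}\Psi_j$ the matrix of \eqref{sys} has norm $O(R)$. The transfer matrices of these pieces and their inverses therefore have norm at most $R^3e^{CRw}\le e^{C\eps\ell}$.

The transfer matrix of piece 5 is $\exp(n'A_k(zK^2))$. The eigenvalues of $A_k(zK^2)$ are $\pm k$ and $\pm\beta$, where
$$
\beta=\sqrt{1+k^2-zK^2}=iK\sqrt\xi+\frac s{2\sqrt\xi}+O(K^{-1}),\qquad\Re\beta=\frac s2+O(\eps).
$$
For a matrix $B$ of size at most $6$, Schur's triangular form shows that the ratio of $\|e^{n'B}\|$ to the spectral radius of $e^{n'B}$ lies between $1$ and $C(1+n'\|B\|)^5$. We apply this to the generators of the exterior powers, which have norm $O(K^2)$. Since $\log\ell\le\eps\ell$, we obtain
\begin{equation}\label{Y}
\log\|\Lambda^jY\|=n+O(\eps\ell)\quad(j=1,3),\qquad\log\|\Lambda^2Y\|=n(1+s/2)+O(\eps\ell).
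\end{equation}
Lemma~\ref{L:avg}, together with \eqref{X} and \eqref{Y}, now gives throughout the window
\begin{equation}\label{pot}
\int_0^1\!\!\int_0^1\log|\Phi(z)|\,dt\,dt'=n\bigl(a+1+(s/2-\chi)_+\bigr)+O(\eps\ell).
\end{equation}

\emph{Step 3. Counting the zeros.} The main term in \eqref{pot} has a corner at $s=2\chi<1$. Fix functions $\psi_1\in C_c^\infty(-1,1)$ and $\psi_2\in C_c^\infty(\chi,1)$ with values in $[0,1]$, such that $\int\psi_1=1$ and $\psi_2(2\chi)=1$. Put $\psi(z)=\psi_1((\xi-1)/\eps)\psi_2(s)$.

In the $z$-plane the Laplacian is $\partial_\xi^2+K^2\partial_s^2$ and the area element is $K^{-1}d\xi\,ds$. Thus $\|\Delta\psi\|_{L^1}\le C(\eps K+(\eps K)^{-1})\le C\eps K$. The zeros $z_j$ of $\Phi$, repeated according to their order, satisfy
$$
2\pi\sum_j\psi(z_j)=\int\log|\Phi|\,\Delta\psi.
$$
We integrate this over $t,t'$. Fubini's theorem applies because $\log|\Phi|$ is bounded above on the window. By \eqref{pot},
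$$
2\pi\int_0^1\!\!\int_0^1\sum_j\psi(z_j)\,dt\,dt'=\tfrac12\,n\eps K+O(\eps^2K\ell).
$$
We now fix $\eps$ so small that the right-hand side is at least $\eps K\ell/7$.

There are at least $\eps\ell/(2\pi)$ values $k\in\frac{2\pi}\ell\mathbb Z$ with $|k-1|\le\eps$. Summing over them, we find one pair $(t,t')$ for which the total number of zeros in the support of $\psi$ is at least $c\eps^2K\ell^2$. The corresponding eigenvalues satisfy
$$
\Re\lambda=\frac{ks}{K|z|^2}>\frac{\chi}{2K}.\qedhere
$$
\end{proof}

\begin{cor}\label{C:lower}
If \eqref{range} holds, then $D(\ell,G)\ge c\,\ell^2\min(G^2,G)$. The same lower bound holds for the Hausdorff dimension, and it is attained by smooth forces.
\end{cor}

\begin{proof}
Take the flow $V$ of Theorem~\ref{T:multi} and $\gamma=\sigma$. The force \eqref{force} satisfies $\|\curl g\|^2=C_1N\gamma^4$, where $C_1$ is absolute. The torus has room for $\lfloor\ell/d\rfloor^2$ vortices. By \eqref{index},
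$$
D(\ell,G)\ge\min\bigl(\lfloor\ell^2G^2/C_1\rfloor,\lfloor\ell/d\rfloor^2\bigr)\ge c\,\ell^2\min(G^2,1)\qquad\text{if }\ell\min(G,1)\ge C.
$$
This proves the corollary for $G$ not exceeding any given absolute constant.

For larger $G$ we apply Theorem~\ref{T:shear} with $K=c_0G/\sqrt{2C_0}$ and take $\gamma=c_0/K$. By \eqref{cost}, the force \eqref{force} satisfies
$$
\|\curl g\|=\gamma\sqrt\ell\,\|U'-U'''\|_{L^2(0,\ell)}\le\sqrt{2C_0}\,\gamma\ell=G\ell\gamma^2.
$$
Now \eqref{index} gives $D(\ell,G)\ge c_0K\ell^2=c\,\ell^2G$.
\end{proof}

\begin{rem}
Take $K=C_0$ in Theorem~\ref{T:shear}, any $\ell\ge C_0^6$, and any $\gamma\le c_0/(2C_0)$. Then $G\le C/\gamma$, and $\cL_v-\gamma$ has at least $c\ell^2$ eigenvalues with real part at least $c$. It also has the eigenvalue $-\gamma$ with infinite multiplicity, which comes from shear perturbations. So some $n$-dimensional volumes grow at this equilibrium for every $n<c\ell^2/\gamma$. Thus volume contraction cannot improve the order of \eqref{new}, even for $G\gg\ell^{1/5}$. Whether the dimension itself has this order in that range remains open. For damped wave equations a similar gap was closed by means of homoclinic bifurcations in \cite{TZ}.
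\end{rem}

\noindent\textbf{A fixed force.}
We return to the original variables and show that \eqref{fixed} is optimal.

\begin{thm}\label{T:norate}
Fix $L,\gamma>0$, and let $\eta(\alpha)>0$ tend to zero as $\alpha\to0^+$. Then there is a force $g\in H^1$, independent of $\alpha$, such that
$$
\limsup_{\alpha\to0^+}\frac{\alpha\dim_H\A_\alpha}{\eta(\alpha)}=\infty.
$$
\end{thm}

\begin{proof}
Call a field \emph{simple} if it is a finite sum of vortices supported in disjoint closed discs. We first prove the following claim.

\emph{For every simple field $\gamma u_0$ and every $\rho>0$ there is $\delta>0$ with this property. For each sufficiently small $\alpha$ there is a simple force $g$ with $\|\curl(g-\gamma u_0)\|<\rho$, such that $\dim_H\A_\alpha\ge\delta/\alpha$ for all forces in some $H^1$-neighbourhood of $g$.}

In the proof of the claim the constants may depend on $L,\gamma,u_0$, but not on $\alpha$ or $\delta$. Choose a closed disc $\mathcal O$ disjoint from the discs of $u_0$. Let $v,\sigma,d,\mathcal D$ be as in Theorem~\ref{T:multi}, and fix $\kappa$ with $\kappa\sigma>\gamma+\|\nabla u_0\|_{L^\infty}+1$. If $\delta$ and then $\alpha$ are small, we can choose $N=\lceil\delta/\alpha\rceil$ points $x_j$ at mutual distances at least $d\sqrt\alpha$ so that
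$$
u_1(x)=\kappa\sqrt\alpha\sum_{j=1}^Nv\Bigl(\frac{x-x_j}{\sqrt\alpha}\Bigr)
$$
is supported in $\mathcal O$. Write $\cL_i=\cL_{u_i}$ and use the norm $(\|\theta\|^2+\alpha\|\nabla\theta\|^2)^{1/2}$. By Theorem~\ref{T:multi} and scaling, $\cL_1$ has at least $N$ eigenvalues in $\kappa\mathcal D$, and its resolvent is bounded on $\kappa\,\partial\mathcal D$ uniformly in $\alpha$. The symmetric part of $\cL_0$ has norm at most $\|\nabla u_0\|_{L^\infty}$. Hence $\|(\lambda-\tau\cL_0)^{-1}\|\le1$ for $\lambda\in\kappa\mathcal D$ and $0\le\tau\le1$.

The derivatives of order $j$ of the symbol of $(1-\alpha\Delta)^{-1}\Pi\divv$ are $O(|k|^{1-j})$, uniformly in $\alpha$. Its kernel is therefore uniformly smooth away from the origin. Since $\|u_1\|_{L^\infty}\le C\sqrt\alpha$, the $C^1$-norm of $\cL_1\theta$ on the support of $u_0$ is at most $C\sqrt\alpha\|\theta\|$. It follows that $\|\cL_0\cL_1\|\le C\sqrt\alpha$. The identity
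$$
\lambda(\lambda-\tau\cL_0-\cL_1)=(\lambda-\tau\cL_0)(\lambda-\cL_1)-\tau\cL_0\cL_1
$$
shows that for small $\alpha$ the circle $\kappa\,\partial\mathcal D$ misses the spectrum of $\tau\cL_0+\cL_1$ for all $\tau\in[0,1]$. So $\cL_0+\cL_1$ has at least $N$ eigenvalues in $\kappa\mathcal D$, and their real parts exceed $2\gamma$.

Choose $\nu$ close to $1$ so that $\gamma$ is not an eigenvalue of $\nu(\cL_0+\cL_1)$, and set $g=\gamma\nu(1-\alpha\Delta)(u_0+u_1)$. This field is simple, and
$$
\|\curl(g-\gamma u_0)\|\le C\bigl(\sqrt\delta+\alpha+|\nu-1|\bigr)<\rho
$$
if $\delta$, $\alpha$ and $|\nu-1|$ are small. The linearization at the equilibrium $\bar u=\nu(u_0+u_1)$ is invertible. By the implicit function theorem, this equilibrium and its $N$ unstable eigenvalues persist under small perturbations of $g$ in $H^1$. The claim is proved.

Starting from $u_0=0$ and applying the claim repeatedly, we construct nested closed balls $\mathcal B_j\subset H^1$ with simple centres and radii tending to zero. At step $j$ we first obtain $\delta_j$, and then choose $\alpha_j<1/j$ so small that $j\eta(\alpha_j)\le\delta_j$. In this way $\dim_H\A_{\alpha_j}\ge j\eta(\alpha_j)/\alpha_j$ for all $g\in\mathcal B_j$. The common point of the balls is the required force.
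\end{proof}

\section{Appendix}

Here we prove the two lemmas on the system \eqref{sys} that were used in Theorem~\ref{T:shear}. Both follow from the fact that its transfer matrices satisfy no algebraic relation other than $\det M=1$. Let $\mathcal W$ be the space of real functions in $C_c^\infty(0,1)$ with zero mean.

\begin{prop}\label{P:dense}
A polynomial in the matrix entries that vanishes at $M_1[W]$ for all $W\in\mathcal W$ vanishes on $\SL$.
\end{prop}

\begin{proof}
Let $E_{ij}$ be the matrix units. We have $A_1(V)=T+(V-2)Z$, where
$$
T=E_{12}+E_{23}+E_{34}+2E_{32}-E_{43},\qquad Z=E_{21}-2E_{32}.
$$
We first check that the complex Lie algebra $\mathfrak g$ generated by $T$ and $Z$ is $\mathfrak{sl}_4$. A computation gives
\begin{gather*}
[T,Z]=\diag(1,-3,2,0)+2E_{31}+2E_{42},\\
Z_1:=[[T,Z],Z]=-4E_{21}-10E_{32}+2E_{41},\\
[Z,Z_1]=18E_{31},\qquad Z_2:=[T,E_{31}]=E_{21}-E_{32}-E_{41}.
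\end{gather*}
The matrices $Z,Z_1,Z_2$ are linearly independent, so $E_{21},E_{32},E_{41},E_{31}\in\mathfrak g$. Next,
$$
[T,E_{41}]=E_{31}-E_{42},\qquad[T,E_{42}]=E_{32}-E_{43}.
$$
Thus $\mathfrak g$ contains all strictly lower triangular matrices. Modulo these, $[T,E_{j+1,j}]=E_{jj}-E_{j+1,j+1}$, so $\mathfrak g$ contains all traceless diagonal matrices. Taking their brackets with $E_{12}+E_{23}+E_{34}\in\mathfrak g$ separates the three terms. Hence $\mathfrak g=\mathfrak{sl}_4$.

It follows that the group $\Gamma$ generated by the matrices $\exp(tA_1(0)+sZ)$, $t,s\in\R$, is Zariski dense in $\SL$. So is its commutator subgroup $[\Gamma,\Gamma]$, because $\SL$ is generated by commutators.

Let $p$ be a polynomial as in the statement. Since $M_1[W]$ is continuous in $W\in L^1$, $p$ also vanishes at the transfer matrices of step functions with zero mean. These are the products
$$
\prod_i\exp(t_iA_1(0)+s_iZ),\qquad\sum t_i=1,\quad\sum s_i=0,\quad t_i>0.
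$$
By analyticity the condition $t_i>0$ can be dropped. Then $p$ vanishes on $[\Gamma,\Gamma]\exp A_1(0)$, and therefore on $\SL$.
\end{proof}

\begin{lem}\label{L:amp}
There is a real function $W_*\in C_c^\infty(0,1)$ such that $M_1[W_*]$ has simple eigenvalues, with moduli
$$
e^a>e^{-\chi}=e^{-\chi}>e^{2\chi-a},\qquad a>0,\quad0<\chi<1/4.
$$
\end{lem}

\begin{proof}
The polynomial $p(M)=\Tr M-\Tr\Lambda^3M$ equals $\Tr M-\Tr M^{-1}$ on $\SL$ and does not vanish identically there. By Proposition~\ref{P:dense}, $p(M_1[W])\ne0$ for some $W\in\mathcal W$. So the entire function $\tau\mapsto p(M_1[3+\tau(W-3)])$ has isolated zeros. We can therefore find a real $W_*$ with $p(M_1[W_*])\ne0$ as close in $L^1$ to the constant $3$ as we wish. By continuity we may take it in $C_c^\infty(0,1)$.

The eigenvalues of $M_1[3]$ are $e^{\pm1}$ and $e^{\pm i}$. Hence the real matrix $M_1[W_*]$ has two positive eigenvalues close to $e^{\pm1}$ and a conjugate pair close to $e^{\pm i}$. If this pair were on the unit circle, the product of the two positive eigenvalues would be $1$. The spectrum would then be invariant under inversion and $p(M_1[W_*])=0$, a contradiction.

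Finally, $JA_1(V)J=-A_1(V)$ for $J=\diag(1,-1,1,-1)$. Consequently $M_1[W_*(1-\cdot)]=JM_1[W_*]^{-1}J$. Reflecting $W_*$ if necessary, we place the pair inside the unit circle.
\end{proof}

\begin{lem}\label{L:avg}
There are a family $W_t\in\mathcal W$, polynomial in $t\in\R$, and a neighbourhood of $(k,z)=(1,1)$ in which the matrices $P_t=M_k[zW_t]$ satisfy
$$
\biggl|\int_0^1\!\!\int_0^1\log|\det(I-P_tXP_{t'}Y)|\,dt\,dt'-\log\max_{0\le j\le3}\|\Lambda^jX\|\,\|\Lambda^jY\|\biggr|\le C
$$
for all $X,Y\in\SL$. The constant $C$ does not depend on $k,z,X,Y$.
\end{lem}

\begin{proof}
Denote the maximum in the statement by $\mu$. Let $\mathcal P$ be the finite-dimensional space of restrictions to $\SL$ of polynomials of degree at most $3$. For $M\in\SL$ we have
$$
\det(I-M)=2-\Tr M+\Tr\Lambda^2M-\Tr\Lambda^3M.
$$
So the function $F(P,P')=\det(I-PXP'Y)$ belongs to $\mathcal P\otimes\mathcal P$. Let $|||F|||$ be the maximum of $|F|$ over $\mathrm{SU}(4)\times\mathrm{SU}(4)$. This is a norm on $\mathcal P\otimes\mathcal P$, since $\mathrm{SU}(4)$ is Zariski dense in $\SL$. We claim that
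\begin{equation}\label{norm}
\mu\le|||F|||\le16\mu.
\end{equation}
The upper bound is clear. For the lower bound let $\Sigma_X,\Sigma_Y$ be the diagonal matrices of singular values of $X,Y$, in decreasing order. For each $\nu$ with $\nu^4=1$ we can choose $P,P'\in\mathrm{SU}(4)$ so that $PXP'Y$ is similar to $\nu\Sigma_X\Sigma_Y$. Then
$$
F=2-\nu b_1+\nu^2b_2-\nu^3b_3,\qquad b_j=\Tr\Lambda^j(\Sigma_X\Sigma_Y)\ge\|\Lambda^jX\|\,\|\Lambda^jY\|.
$$
The maximum of $|F|$ over the four values of $\nu$ is at least the modulus of each coefficient. This proves \eqref{norm}.

By Proposition~\ref{P:dense} there are $W^1,\dots,W^r\in\mathcal W$ such that evaluation at the matrices $M_1[W^i]$ is injective on $\mathcal P$. Let $W_t$ be the interpolation polynomial with $W_{i/r}=W^i$. For $(k,z)$ close to $(1,1)$, evaluation at the matrices $P_{i/r}$ remains injective, with a uniformly bounded left inverse. Consider the entire function
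$$
h(t,t')=F(P_t,P_{t'})/\mu.
$$
By \eqref{norm} and the equivalence of norms, $|h|\le C_2$ for all complex $|t|,|t'|\le2$, and $|h(t_0,t_0')|\ge c_2$ at some point of $[0,1]^2$. The constants $c_2,C_2>0$ do not depend on $k,z,X,Y$.

It remains to use a standard property of subharmonic functions $\phi\le0$ in the disc $|t|<2$:
$$
\int_0^1\phi(t)\,dt\ge C_3\,\phi(t_0)\qquad\text{for all }t_0\in[0,1],
$$
with an absolute constant $C_3$. Indeed, by the Riesz representation it suffices to check this for negative harmonic functions and for the negative Green function with an arbitrary pole. There it follows from Harnack's inequality and the integrability of the logarithm. Applying this property to $\log|h/C_2|$ in each variable in turn, we obtain
$$
C_3^2\log(c_2/C_2)\le\int_0^1\!\!\int_0^1\log|h/C_2|\,dt\,dt'\le0,
$$
which proves the lemma.
\end{proof}

\begin{thebibliography}{99}\small\itemsep0pt

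\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier--Stokes equations. \emph{Ann. of Math.} \textbf{196} (2022), 415--455.

\bibitem{BV} A. V. Babin and M. I. Vishik, \emph{Attractors of Evolution Equations}. North-Holland, Amsterdam, 1992.

\bibitem{ChI} V. V. Chepyzhov and A. A. Ilyin, On the fractal dimension of invariant sets: applications to Navier--Stokes equations. \emph{Discrete Contin. Dyn. Syst.} \textbf{10} (2004), 117--135.

\bibitem{CIZ} V. Chepyzhov, A. Ilyin and S. Zelik, Vanishing viscosity limit for global attractors for the damped Navier--Stokes system with stress free boundary conditions. arXiv:1706.00607.

\bibitem{CFT} P. Constantin, C. Foias and R. Temam, On the dimension of the attractors in two-dimensional turbulence. \emph{Physica D} \textbf{30} (1988), 284--296.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} \textbf{98} (1989), 511--547.

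\bibitem{GK} I. Ya. Goldsheid and B. A. Khoruzhenko, Distribution of eigenvalues in non-Hermitian Anderson models. \emph{Phys. Rev. Lett.} \textbf{80} (1998), 2897--2900.

\bibitem{HN} N. Hatano and D. R. Nelson, Localization transitions in non-Hermitian quantum mechanics. \emph{Phys. Rev. Lett.} \textbf{77} (1996), 570--573.

\bibitem{IKZ} A. Ilyin, A. Kostianko and S. Zelik, Sharp upper and lower bounds of the attractor dimension for 3D damped Euler--Bardina equations. arXiv:2106.09077.

\bibitem{IKZ2} A. Ilyin, A. Kostianko and S. Zelik, Applications of the Lieb--Thirring and other bounds for orthonormal systems in mathematical hydrodynamics. arXiv:2202.01531.

\bibitem{IMT} A. A. Ilyin, A. Miranville and E. S. Titi, Small viscosity sharp estimates for the global attractor of the 2-D damped-driven Navier--Stokes equations. \emph{Commun. Math. Sci.} \textbf{2} (2004), 403--426.

\bibitem{IZ} A. Ilyin and S. Zelik, Sharp dimension estimates of the attractor of the damped 2D Euler--Bardina equations. In \emph{Partial Differential Equations, Spectral Theory, and Mathematical Physics}, EMS Press, Berlin, 2021; arXiv:2011.00607.

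\bibitem{KISZ} A. Kostianko, A. Ilyin, D. Stone and S. Zelik, Multi-vortices and lower bounds on the attractor dimensions for 2D Navier--Stokes equations. arXiv:2507.04645.

\bibitem{Liu} V. X. Liu, A sharp lower bound for the Hausdorff dimension of the global attractors of the 2D Navier--Stokes equations. \emph{Comm. Math. Phys.} \textbf{158} (1993), 327--339.

\bibitem{N} M. A. Naimark, \emph{Linear Differential Operators, Part I}. Ungar, New York, 1967.

\bibitem{T} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed. Springer, New York, 1997.

\bibitem{TZ} D. Turaev and S. Zelik, Homoclinic bifurcations and dimension of attractors for damped nonlinear hyperbolic equations. \emph{Nonlinearity} \textbf{16} (2003), 2163--2198.

\bibitem{V} M. Vishik, Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Part II. arXiv:1805.09440.

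\end{thebibliography}
\end{document}
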